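\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs,array}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bal}{Bal}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Wit}{Wit}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\dom}{dom}
\newcommand{\Fam}{\mathfrak F}
\newcommand{\cat}{\mathbin{{}^\frown}}

\title[Taylor's problem for triple systems]
{The Independence of Taylor's Problem for Triple Systems: Bounded Spectra above Every Cardinal}
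\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Taylor asked in 1971 how large a chromatic number must be to guarantee that
the same finite subgraphs support arbitrarily large chromatic numbers. We
show that for triple systems ZFC does not determine the answer. The threshold
is consistently at most $(2^{\aleph_0})^+$, by an argument of Komj\'ath and
Shelah. We prove that it can be made larger than any given cardinal $\kappa$
by $\kappa^+$-closed forcing over $L$.

A single decidable family of finite triple systems witnesses this. In $L$,
every system omitting the family has chromatic number at most $\aleph_1$,
whereas forcing adds such systems of arbitrarily large chromatic number. So
the spectrum dichotomy of Erd\H{o}s Problem~\#1177, which holds for one
forbidden system, can fail for this family beyond any prescribed cardinal.
The proof rests on a partition relation with a finite target that can be
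forced for any number of colours and fails in $L$ on every linear order.
\end{abstract}

\maketitle

\section{Introduction}

For a family $\mathcal F$ of finite triple systems, let $\Spec(\mathcal F)$ be
the class of uncountable chromatic numbers of $\mathcal F$-free triple systems.
In solving Erd\H{o}s Problems~\#593 and~\#1177, Li \cite{Li} proved that when
$\mathcal F$ has one member, its spectrum is either empty or contains all
uncountable cardinals. The general question behind this dichotomy is due to
Taylor \cite[Problem~1.14]{Taylor} and was taken up by Erd\H{o}s, Hajnal and
Shelah \cite{EHS}: from which cardinal onwards do finite subsystems cease to
restrict the chromatic number?

Let $\tau_k$ be the least cardinal with the following property. Whenever a
$k$-uniform hypergraph $H$ satisfies $\chi(H)\ge\tau_k$, there are $k$-uniform
hypergraphs of arbitrarily large chromatic number all of whose finite
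subsystems occur in $H$. This cardinal exists because there are only continuum
many families of finite hypergraphs. As Komj\'ath and Shelah \cite{KS05} point
out, that argument gives no reasonable bound. We prove that for triple systems
no such bound is available in ZFC.

\begin{theorem}[A family with a variable spectrum]\label{thm:main}
There is a decidable family $\Fam$ of finite triple systems with the following
properties.
\begin{enumerate}
\item If $V=L$, then every $\Fam$-free triple system has chromatic number at
most $\aleph_1$.
\item For every infinite cardinal $\kappa$, some $\kappa^+$-closed forcing adds
an $\Fam$-free triple system of chromatic number greater than $\kappa$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Independence of Taylor's problem]\label{cor:taylor}
For every infinite cardinal $\kappa$ of $L$, there is a $\kappa^+$-closed
forcing extension of $L$ in which $\Spec(\Fam)$ is bounded and has a member
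greater than $\kappa$. In this extension $\tau_3>\kappa$. In particular, if
ZFC is consistent, then it is consistent with each of
\[
 \tau_3\le(2^{\aleph_0})^+
 \qquad\text{and}\qquad
 \tau_3>\beth_{\omega_1}.
\]
\end{corollary}

No large cardinals are used. Since the forcing can be made as closed as we
wish, $\beth_{\omega_1}$ is only an example: any given initial segment of $L$
can be left unchanged and placed below $\tau_3$.

Both halves of Theorem~\ref{thm:main} come from one partition relation. Let
$(I,\prec)$ be a linear order. A \emph{word} is a map $I\to\{0,1,2,3\}$. A
\emph{fork} at $\alpha\in I$ is a quadruple of words $y_0,\dots,y_3$ that agree
at all positions before $\alpha$ and satisfy $y_i(\alpha)=i$. Write
$\Bal(I,\kappa)$ if for every $c\colon I\times4^I\times4^I\to\kappa$ there are
distinct $\alpha,\beta\in I$ and forks $(y_i)$, $(z_j)$ at $\alpha$ such that
\begin{equation}\label{eq:balance}
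 c(\alpha,y_i,z_j)=c(\beta,y_i,z_j)\qquad(i,j<4).
\end{equation}

\begin{theorem}[Failure in $L$]\label{thm:L}
If $V=L$, then $\Bal(I,\aleph_1)$ fails for every linear order $I$.
\end{theorem}

\begin{theorem}[Forcing the relation]\label{thm:force}
For every infinite cardinal $\kappa$, some $\kappa^+$-closed forcing makes
$\Bal(I,\kappa)$ true for an ordinal $I$.
\end{theorem}

\subsection{Logical dependence and organization}

Part~I proves Theorem~\ref{thm:L}, which is the main step. Part~II proves
Theorem~\ref{thm:force} and then encodes the sixteen equations
\eqref{eq:balance} by one monochromatic triple.

\begin{center}\small
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{.2\textwidth}
>{\raggedright\arraybackslash}p{.43\textwidth}
>{\raggedright\arraybackslash}p{.29\textwidth}@{}}
\toprule
Statement & Proved here & Standard tools\\
\midrule
Theorem~\ref{thm:L} & canonical covers; parallel descents; domination & basic properties of $L$\\
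Theorem~\ref{thm:force} & dense grids; passage from nodes to words & Erd\H{o}s--Rado theorem\\
Theorem~\ref{thm:main} & encoding by triples & iterated forcing; compactness\\
\bottomrule
\end{tabular}
\end{center}

The colouring in Theorem~\ref{thm:L} is by first-order type. If
\eqref{eq:balance} holds for it, then $\alpha$ and $\beta$ are indiscernible
over each pair $(y_i,z_j)$. Condensation shows that one word of each pair
carries enough information to predict the other at $\alpha$. After one word has
been discarded from each fork, no word can predict two words of the opposite
fork. Nine pairs then require nine predictions from six words, which is
impossible.

\subsection{Relation to previous work}

Earlier work on Taylor's problem concerns graphs. Komj\'ath and Shelah
\cite{KS96} studied the finite subgraphs of graphs whose size and chromatic
number both equal $\lambda^+$, where $\lambda^{\aleph_0}=\lambda$. In
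\cite[Theorems~3 and~4]{KS05} they proved that $\tau_2>\aleph_1$ is consistent,
and also that $\tau_2\le\aleph_2=(2^{\aleph_0})^+$ is consistent. Their
counterexample has chromatic number $\aleph_1$. We know of no earlier example,
in any uniformity, with chromatic number above the continuum. The first
inequality in Corollary~\ref{cor:taylor} is obtained by their argument, as is
the preservation of boundedness under set forcing. Halevi, Kaplan and Shelah
\cite{HKS} proved that for stable graphs a chromatic number above $\beth_2$
suffices in ZFC.

Several tools below are borrowed. The hulls of Section~\ref{sec:hulls} are a
version of Silver machines \cite[Chapter~IX]{Devlin} and of the hyperfine
structure of Friedman and Koepke \cite{FK}. The use of least locations and
least parameters follows Jensen's proof of $\square$ \cite{Jensen}.
Lemma~\ref{lem:support} is the prediction argument of Hardin and
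A.~D.~Taylor \cite{HT}. Lemma~\ref{lem:grid} adapts Harrington's forcing proof
of the Halpern--L\"auchli theorem; compare the grid principles of
Lambie-Hanson and Zucker \cite{LZ}. In Lemma~\ref{lem:lower} we colour by sets
of colours, as in the classical analysis of shift graphs.

\section{Preliminaries}

\subsection{Conventions}

A colouring of a triple system is proper if no edge is monochromatic.
Subsystems need not be induced. A forcing is $\mu$-closed if every decreasing
sequence of length less than $\mu$ has a lower bound.

Finite sets of ordinals are well-ordered by letting $p<q$ when
$\max(p\mathbin\triangle q)\in q$. Tuples of ordinals of a fixed length $n$ are
well-ordered by maximum and then lexicographically. We call this the
\emph{max-lex order}. Each $\delta^n$ is an initial segment of it.

\subsection{External theorem interface}

Besides the basic theory of $L$ and the compactness theorem, we use the
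following standard facts; see \cite{Jech}.
\begin{enumerate}[label=\textup{(E\arabic*)},leftmargin=2.8em]
\item For infinite $\theta$ and finite $n$, we have
$\beth_n(\theta)^+\to(\theta^+)^{n+1}_\theta$.
\item For regular $\rho$ and any $\lambda$, consider the partial functions of
size less than $\rho$ from $\lambda$ to $4^{<\rho}$, ordered by coordinatewise
extension. This forcing is $\rho$-closed, and its antichains have size at most
$2^\rho$.
\item In a full-support iteration, if $\mu$ is regular after some stage and all
later iterands are $\mu$-closed, then the remainder is $\mu$-closed.
\end{enumerate}

\subsection{Cells and boxes}

A \emph{cell} over $I$ is a member of $I\times4^I\times4^I$. A \emph{box} $K$
consists of distinct positions $\alpha,\beta$ and two forks $(y_i)$, $(z_j)$ at
$\alpha$. Number the pairs $(i,j)$ by $k=1,\dots,16$, and put
\[
 A_k(K)=(\alpha,y_i,z_j),\qquad B_k(K)=(\beta,y_i,z_j).
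\]
A colouring $c$ of the cells \emph{balances} $K$ if $c(A_k(K))=c(B_k(K))$ for
all $k$. Thus $\Bal(I,\kappa)$ says that every $\kappa$-colouring balances a
box.

\part{Condensation and the bound in $L$}

Throughout this part we assume $V=L$.

\section{Hulls of ordinals}\label{sec:hulls}

Formulas are built from $\in$ by $\neg$, $\wedge$ and $\exists$. Equality is
definable in transitive sets. Number the formulas so that proper subformulas
come earlier.

A \emph{term of rank $\gamma$} is an expression
$t=[\gamma,\varphi,t_1,\dots,t_n]$, where the $t_i$ are terms of rank less than
$\gamma$. Its value is
\[
 \val t=\{w\in L_\gamma:L_\gamma\models\varphi(w,\val t_1,\dots,\val t_n)\}.
\]
The values of terms of rank less than $\gamma$ are exactly the members of
$L_\gamma$. The term $o_\xi=[\xi,\text{``$w$ is an ordinal''}]$ has value $\xi$.
A \emph{sentence of level $\gamma$} is an expression
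$(\gamma,\varphi,t_1,\dots,t_n)$, again with all $t_i$ of rank less than
$\gamma$. It is \emph{true} if $L_\gamma\models\varphi(\val t_1,\dots,\val t_n)$.

The ordinals occurring in a term or sentence are its \emph{labels}. Erasing
them leaves its \emph{shape}; fix an enumeration of the countably many shapes.
An expression is \emph{over $X$} if its labels lie in $X$. Order terms by shape
and then lexicographically by labels. Order sentences by level, then by the
number of $\varphi$, then by shape, and then by labels. These are well-orders,
and both are preserved when an increasing map is applied to the labels. The
successor of a sentence $r$ is written $r^+$.

If $r=(\gamma,\exists w\,\psi,\vec t\,)$ is true, let $\Wit(r)$ list the labels
of the least term of rank less than $\gamma$ whose value is a witness, followed
by the least ordinal witness if there is one. For all other sentences the list
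is empty. A set $X$ of ordinals is \emph{$s$-closed} if it contains the entries
of $\Wit(r)$ for every sentence $r<s$ over $X$. The \emph{hull} $\cl_s(A)$ is
the least $s$-closed superset of $A$. Each of its members is obtained from
finitely many members of $A$ by means of finitely many sentences below $s$.

\begin{lemma}[Condensation]\label{lem:cond}
Let $X$ be $s$-closed, and let $\pi$ be the increasing bijection from $X$ onto
an ordinal. There is a sentence $\bar s\le s$ such that $\pi$ maps the
sentences below $s$ over $X$ onto the sentences below $\bar s$. This map
preserves truth and commutes with $\Wit$. In particular, for $A\subseteq X$ and
$r<s$ over $X$,
\[
 \pi[\cl_s(A)]=\cl_{\bar s}(\pi[A]),\qquad
 \pi[\cl_r(A)]=\cl_{\pi r}(\pi[A]).
\]
\end{lemma}

\begin{proof}
The level of a sentence is its largest label, so every sentence below $\pi r$
is over $\pi[X]$. The image is therefore an initial segment of the sentences.
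Since $\pi r\le r$, we have $\bar s\le s$.

We prove preservation by induction on $r$. Boolean connectives are immediate.
An existential sentence comes after all its instances. If it is true, its least
witnessing term and least ordinal witness are over $X$. Conversely, every
witness for $\pi r$ pulls back under $\pi$. This proves both assertions for
existential sentences.

Finally consider an atomic sentence $t\in t'$, with
$t=[\varepsilon,\varphi,\vec t\,]$ and $t'=[\varepsilon',\varphi',\vec t\,']$.
If $\varepsilon<\varepsilon'$, it is equivalent to
$(\varepsilon',\varphi',t,\vec t\,')$. Otherwise it is equivalent to the
sentence of level $\varepsilon$ asserting that some $w$ satisfies
$\forall v\,(v\in w\leftrightarrow\varphi(v,\vec t\,))$ together with
$\varphi'(w,\vec t\,')$ if $\varepsilon=\varepsilon'$, or with $w\in t'$ if
$\varepsilon>\varepsilon'$. These reductions lower the level, introduce no new
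labels, and commute with $\pi$.
\end{proof}

A set is \emph{named in} $\cl_r(A)$ if it is the value of a term $t$ over this
hull, and the hull contains an ordinal $\gamma$ that is greater than the rank
of $t$ and less than the level of $r$. Here the hull is understood to come with
its sentence $r$. Enlarging $r$ or $A$ preserves names.

\begin{lemma}[Names]\label{lem:names}\leavevmode
\begin{enumerate}
\item In Lemma~\ref{lem:cond}, suppose that an ordinal $\delta$ is a subset of
$X$ and that $t$ names a set in $X=\cl_s(X)$. Then $\val t$ and $\val\pi t$
contain the same tuples of ordinals below $\delta$.
\item Let $M$ be a set of $n$-tuples of ordinals defined by a bounded formula
from finitely many sets named in a hull and finitely many ordinals of that
hull. Suppose that these ordinals, and all coordinates of members of $M$, lie
in the transitive closures of the named sets. If $c\in M$ has finitely many
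max-lex predecessors in $M$, then its coordinates belong to the hull.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take $\gamma$ as in the definition of a name. If $\gamma<\delta$, then
$\pi t=t$. Otherwise apply Lemma~\ref{lem:cond} to the sentences
$(o_{\xi_1},\dots,o_{\xi_n})\in t$ of level $\gamma$, for $\xi_i<\delta$.

For (ii), take the largest of the ordinals $\gamma$ attached to the names.
For some finite $j$, the tuple $c$ is the $j$th member of $M$. Hence each
coordinate of $c$ is the unique witness to a sentence of level $\gamma$ over
the hull.
\end{proof}

\section{Descents along an indiscernible pair}\label{sec:descent}

Fix a linear order $I=(\iota,\prec)$ whose underlying set is an ordinal. The
order $\prec$ is arbitrary and is unrelated to the order of the ordinals. Take
a regular $\Theta$ much larger than $\iota$. From now on, ``definable'' means
definable in $L_\Theta$ with $I$ as a parameter. The notions of
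Section~\ref{sec:hulls}, for labels below $\Theta$, are definable.

Colour each cell by its type in $(L_\Theta,\in,I)$. This uses at most
$2^{\aleph_0}=\aleph_1$ colours. To prove Theorem~\ref{thm:L}, suppose that the
colouring balances a box $(\alpha,\beta,(y_i),(z_j))$. We call each $y_i$
\emph{opposite} to each $z_j$, and conversely. The letters $y,z$ will denote
opposite words, in either order.

For each of the eight words $x$, put
\[
 F_x=\{f(\alpha):f\text{ is definable from }x\text{ and }f(\alpha)=f(\beta)\}.
\]
Define $G=G_{yz}$ in the same way, with functions definable from the pair
$(y,z)$. These sets are closed under definable functions, so they are
elementary submodels of $L_\Theta$. Clearly $F_y\cup F_z\subseteq G$.

By \eqref{eq:balance}, the positions $\alpha$ and $\beta$ have the same type
over $(y,z)$. Substituting the defining functions for parameters shows that
\emph{$\alpha$ and $\beta$ have the same type over $G$}. It follows that for
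$x\in\{y,z\}$ and $f$ definable from $F_x$,
\begin{equation}\label{eq:absorb}
 f(\alpha)\in G\ \text{ or }\ f(\beta)\in G
 \quad\Longrightarrow\quad f(\alpha)=f(\beta)\in F_x.
\end{equation}

\subsection{States and covers}

A \emph{state} for $x$ is a pair $(u,v)=(g(\alpha),g(\beta))$ of nonempty tuples
of ordinals below $\iota$ that differ in every coordinate, where $g$ is
definable from $F_x$. Let $b$ be the largest ordinal in the two tuples. The
\emph{active} coordinate is the first one at which $b$ occurs, and $a<b$ is the
entry of the other tuple there.

Let $G$ be the model belonging to $x$ and any opposite word. Then $a$ and $b$
have the same type over $G$, and \eqref{eq:absorb} also holds for $a,b$. Let
$\delta$ be the least ordinal of $G$ above $b$. It is a limit ordinal, and
$G\cap\delta\subseteq a$. Elementarity gives the following fact.
\begin{equation}\label{eq:reflect}
\parbox{.84\textwidth}{If $s,p,q\in G$, the set $q$ is finite, and
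$q\subseteq\cl_s(\delta\cup p)$, then $q\subseteq\cl_s(\sigma\cup p)$ for some
$\sigma\in G\cap a$. If $s$ is a limit, it may also be replaced by a smaller
sentence of $G$.}
\end{equation}

A \emph{cover} is a pair $(s,p)$, consisting of a sentence and a finite set of
ordinals, such that $b\in\cl_s(a\cup p)$. Covers are ordered
lexicographically. The state is \emph{final} for $x$ if $F_x$ contains no
cover.

Suppose that the state is not final, and let $(s,p)$ be the least cover in
$F_x$. Since $b\notin a\cup p$, there is a sentence $\lambda<s$ with
\[
 b\in\cl_{\lambda^+}(a\cup p)\setminus\cl_\lambda(a\cup p).
\]
The dependence on $a$ can be removed by the following observation.
\begin{equation}\label{eq:unary}
\parbox{.84\textwidth}{Let $h$ be definable from $F_x$, with values in a
definable well-order. If $\sigma\mapsto h(b,\sigma)$ is nonincreasing on its
domain and is defined at $a$, then $h(b,a)=f(b)$ for some $f$ definable from
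$F_x$.}
\end{equation}
Indeed, this map takes finitely many values, and we can let $f(c)$ be the $j$th
smallest value of $h(c,\cdot)$ for the appropriate $j$. Apply this with
$h(c,\sigma)$ the least $r\le s$ such that $c\in\cl_r(\sigma\cup p)$. We obtain
a function $\lambda(\cdot)$, definable from $F_x$, with $\lambda=\lambda(b)$.

The next lemma says that the least cover in $F_x$, once collapsed, no longer
depends on $x$.

\begin{lemma}[Canonical cover]\label{lem:canonical}
We have $\lambda\notin G$, and the least sentence $\hat s\in G$ above $\lambda$
is a limit. Apply Lemma~\ref{lem:cond} to $\hat s$ and
$X=\cl_{\hat s}(\delta\cup p)$, obtaining $\pi$ and $\bar s$. Then
$(\bar s,\pi[p])$ is the least cover $(s^*,p^*)$ in $G$.
\end{lemma}

\begin{proof}
If $\lambda\in G$, then $\lambda\in F_x$ by \eqref{eq:absorb}. Adding the
entries of $\Wit(\lambda)$ to $p$ would give a cover in $F_x$ with first
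coordinate $\lambda<s$. Thus $\lambda\notin G$, and so $\hat s$ is a limit.
By \eqref{eq:reflect} and the choice of $\lambda$,
\begin{equation}\label{eq:nocover}
 \text{no cover $(r,q)\in G$ has $r<\hat s$ and $q\subseteq X$.}
\end{equation}

The map $\pi$ belongs to $G$ and fixes every ordinal below $\delta$. Hence
$(\bar s,\pi[p])$ is a cover in $G$, and $s^*\le\bar s$. Every member of $p^*$
is a label of a sentence below $s^*$, since otherwise it could be deleted.
Thus $p^*\subseteq\pi[X]$. If $s^*<\bar s$, pulling back $(s^*,p^*)$
contradicts \eqref{eq:nocover}. Therefore $s^*=\bar s$ and $p^*\le\pi[p]$.

Put $X^*=\cl_{s^*}(\delta\cup p^*)$. Collapsing $X^*$ turns $(s^*,p^*)$ into a
cover in $G$ that is no larger, hence into $(s^*,p^*)$ itself. So $X^*$ is its
own collapse, and all sentences below $s^*$ are over $X^*$. By minimality,
every member of $p$ is a label of a sentence $r\le\lambda$ over $X$. Hence
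$\pi[p]\subseteq X^*$, and $\pi[X]=X^*$.

Let $p'=\pi^{-1}[p^*]\in G$. By \eqref{eq:reflect}, the set $P=p'$ satisfies
\begin{equation}\label{eq:P}
 P\subseteq\cl_\lambda(a\cup p),\qquad p\subseteq\cl_\lambda(a\cup P).
\end{equation}
Now let $P$ be the least finite set satisfying \eqref{eq:P}, and let $Q$ be the
least finite set with $X^*\subseteq\cl_{s^*}(\delta\cup Q)$. Then $Q\in G$, and
$(s^*,Q)$ is a cover by \eqref{eq:reflect}. Consequently
\[
 p^*\le Q\le\pi[P]\le p^*,
\]
so $P=p'\in G$. The least solution of \eqref{eq:P} does not increase when $a$
is replaced by a larger ordinal. By \eqref{eq:unary} and \eqref{eq:absorb}, we
conclude that $P\in F_x$. Since $(s,P)$ is a cover, $p\le P=p'$. Thus
$\pi[p]=p^*$.
\end{proof}

\subsection{The descent of a word}

We attach to each word $x$ a finite sequence of states $(u_m,v_m)$, beginning
with $u_0=(\alpha)$ and $v_0=(\beta)$. We stop at the first final state.

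Suppose that $(u_m,v_m)$ is not final, and keep the notation above. Let $e(c)$
be the least finite set $e$ with $c\in\cl_{\lambda(c)^+}(e\cup p)$. Then
$e(b)\subseteq a$. Since $a$ and $b$ have the same type, $e(a)\subseteq a$ and
$|e(a)|=|e(b)|$. Replace the active entries $a,b$ by the increasing lists of
$e(a),e(b)$, and delete the coordinates at which the resulting tuples agree.
This defines $(u_{m+1},v_{m+1})$. The deleted entries belong to $F_x$.

To reverse this step we use a \emph{program}, that is, a finite list of
instructions acting on a list of ordinals. An instruction specifies a shape of
sentence, the places in the current list from which its labels are taken, and
an entry of $\Wit$ of that sentence, which is appended to the list. The last
entry appended is the output. A program may fail on some inputs. In a fixed
enumeration of programs, take the first that outputs $b$ from the increasing
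lists of $e(b)$ and $p$ using only sentences at most $\lambda(b)$. It must use
$\lambda(b)$. By equality of types, it also outputs $a$ from $e(a)$ and $p$,
with largest sentence $\lambda(a)$.

Given a tuple $c$ of the same length as $u_{m+1}$, reinsert the deleted
entries, run this program on the new block of coordinates together with $p$,
and replace that block by the output. Denote the resulting tuple by $D_m(c)$,
the output by $d_m(c)$, and the largest sentence used by $\Lambda_m(c)$. These
partial functions are definable from $F_x$, and
\[
 D_m(u_{m+1})=u_m,\qquad D_m(v_{m+1})=v_m.
\]
In particular the new tuples are nonempty, so they form a state. Each step
decreases either $b$ or the number of its occurrences. The descent therefore
ends.

The \emph{codes of stage $0$} are the tuples $(\ell)$ with $\ell<\iota$. A
\emph{code of stage $m+1$} is a tuple of ordinals below $\iota$ that $D_m$ maps
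to a code of stage $m$. Repeated decoding takes a code $c$ to a position
$\pos(c)\in I$. The \emph{record} of $c$ lists the coordinates of $c$ and of
all its successive decodings, together with the sentences $\Lambda_k$ used on
the way. For codes of the same stage, write
\begin{align*}
 c\trianglelefteq c'&\quad\text{if the record of $c$ is entrywise at most that of $c'$},\\
 c\sqsubseteq c'&\quad\text{if $c\trianglelefteq c'$ and $\pos(c)\preceq\pos(c')$}.
\end{align*}
Both relations are partial orders belonging to $F_x$.

\begin{lemma}[Unique codes]\label{lem:unique}
If $c\trianglelefteq u_m$ and $\pos(c)=\alpha$, then $c=u_m$.
\end{lemma}

\begin{proof}
This is clear at stage $0$. Let $c\trianglelefteq u_{m+1}$ have position
$\alpha$. By induction $D_m(c)=u_m$. Let $w$ be the active entry of $u_m$.
The program obtains $w$, using sentences at most $\lambda(w)$, from $p$ and a
list that is coordinatewise at most the increasing list of $e(w)$. If the two
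lists differed, the entries of the first would form a set smaller than $e(w)$.
This contradicts the definition of $e(w)$.
\end{proof}

\begin{lemma}[Parallel descents]\label{lem:parallel}
Suppose that the descents of opposite words $y,z$ both reach stage $m$.
\begin{enumerate}
\item They have the same state $(u_m,v_m)$ and the same set of codes
$c\trianglelefteq u_m$. On this set they have the same decodings, positions,
and relations $\trianglelefteq$ and $\sqsubseteq$.
\item Let $k<m$ and $c\trianglelefteq u_{k+1}$. For each of $y,z$, form the
hull $\cl_{\Lambda_k(c)}(d_k(c)\cup p)$ from its own data at stage $k$. The sets
named in these two hulls have the same traces on
$\{w:w\trianglelefteq u_k\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction. Suppose that the common state at stage $k$ is final for
neither word. Apply Lemma~\ref{lem:canonical} to both, with $G=G_{yz}$. The
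map $j=\pi_z^{-1}\pi_y$ from $X_y$ onto $X_z$ is increasing, fixes the ordinals
below $\delta$, and sends $p_y$ to $p_z$. It matches the sentences below
$\hat s_y$ over $X_y$ with those below $\hat s_z$ over $X_z$, and it commutes
with $\Wit$. Hence it sends $\lambda_y(b)$ to $\lambda_z(b)$. It follows that
$e_y(b)=e_z(b)$ and that the two programs coincide. Since $e_y$ and $e_z$ are
definable from $G$, also $e_y(a)=e_z(a)$. The next states are therefore equal.

Let $c\trianglelefteq u_{k+1}$ in the descent of $y$. The coordinates of $c$
and of its decoding are below $\delta$. Its decoding uses only sentences below
$\hat s_y$, because $\lambda_y(a)$ and $\lambda_y(b)$ both lie below
$\hat s_y$. So $j$ carries this computation to the corresponding computation
for $z$, fixes its result, and preserves comparisons between the sentences
used. Together with the induction hypothesis and symmetry, this gives (i).
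The same map matches the hulls in (ii), and Lemma~\ref{lem:names}(i) gives the
equality of traces.
\end{proof}

\section{Domination and the failure of the partition relation}

Fix a stage in the descent of $x$. If it is not final, a \emph{small hull} of
$x$ at this stage is a hull $\cl_r(\sigma\cup p)$ such that
\[
 r\le\min\{\lambda(a),\lambda(b)\},\qquad
 c\notin\cl_{\lambda(c)}(\sigma\cup p)\quad\text{for }c\in\{a,b\}.
\]
If it is final, a small hull is a hull $\cl_r(\sigma\cup q)$ such that
$r,q\in F_x$ and
\[
 a,b\notin\cl_{r'}(\sigma\cup q')\quad\text{for all }r',q'\in F_x.
\]
Here $\sigma$ is an ordinal and $q,q'$ are finite. Small hulls omit $a$ and
$b$. Any two of them lie in a third, obtained by taking maxima of the
sentences and ordinals and the union of the finite sets.

Let $G$ belong to $x$ and \emph{any} opposite word, whether or not the descent
of that word reaches this stage. The conditions on $b$ hold for every
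$\sigma\le a$. For $\sigma\in G$ they transfer to $a$. Hence:
\begin{equation}\label{eq:enlarge}
\parbox{.84\textwidth}{A small hull stays small if $\sigma$ is raised to a
member of $G\cap a$. At a nonfinal stage, $\cl_r(\sigma\cup p)$ is small
whenever $\sigma\in G\cap a$ and $r\in G$ is below $\lambda(b)$.}
\end{equation}

\begin{definition}
Let $y,z$ be opposite, and let the descent of $y$ end at stage $m$. We say
that $z$ \emph{dominates} $y$ if the descent of $z$ reaches stage $m$ and the
following holds there, with $G=G_{yz}$. For every $n$, every relation
$R\subseteq\iota^n$ in $F_y$ agrees on $\delta^n$ with a set named in a small
hull of $z$ whose parameters $r,\sigma$ belong to $G$.
\end{definition}

\begin{lemma}[Comparison]\label{lem:compare}
Of any two opposite words, one dominates the other.
\end{lemma}

\begin{proof}
Work at the first stage that is final for one of them, say $y$. Given
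$R\subseteq\iota^n$ in $F_y$, choose in $F_y$ a term $t$ with value $R$ and an
ordinal $\gamma\ge\iota$ above its rank. Let $q$ consist of $\gamma$ and the
labels of $t$, and let $r$ be the first sentence of level $\gamma+1$. The
collapse $\pi_R$ maps $\cl_r(\delta\cup q)$ onto an ordinal $\gamma_R+1$. It
maps the sentences below $r$ over this hull onto those below $r_R$, the first
sentence of level $\gamma_R+1$. All these objects belong to $G$.

Suppose that the stage is not final for $z$. Use the notation of
Lemma~\ref{lem:canonical} for $z$. If $s^*\le r_R$, then
$p^*\subseteq\gamma_R+1$, and pulling back by $\pi_R$ shows that
$(r,\pi_R^{-1}[p^*])$ is a cover. By \eqref{eq:reflect}, so is $(r,q)\in F_y$.
This contradicts finality. Hence $r_R<s^*$. Put $t'=\pi^{-1}\pi_Rt$ and
$r'=\pi^{-1}r_R<\hat s$. The ordinal $\gamma'=\pi^{-1}\gamma_R$ lies strictly
between the rank of $t'$ and the level of $r'$. By \eqref{eq:reflect}, the
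ordinal $\gamma'$ and the labels of $t'$ lie in some $\cl_{r''}(\sigma\cup p)$
with $r'',\sigma\in G$, $r'\le r''<\hat s$ and $\sigma<a$. This is a small hull
naming $\val t'$. By Lemma~\ref{lem:names}(i), applied twice, $\val t'$ agrees
with $R$ on $\delta^n$. Thus $z$ dominates $y$.

Suppose that the stage is final for both words. Make the same choices for the
relations in $F_z$. After possibly exchanging $y$ and $z$, for each $R\in F_y$
there is $R'\in F_z$ with $\gamma_R\le\gamma_{R'}$. Then
$\pi_{R'}^{-1}\pi_Rt$ names a set that agrees with $R$ on $\delta^n$. By
\eqref{eq:reflect}, it does so in a small hull of $z$ with parameters in $G$.
\end{proof}

Since $\prec$ need not be a well-order, we discard part of each word.

\begin{lemma}[Well-ordered supports]\label{lem:support}
One can definably assign to each word $x$ a set $W_x\subseteq I$, well-ordered
by $\prec$, with the following property. For any fork at $\alpha$, the four
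sets agree before $\alpha$, and exactly three of them contain $\alpha$.
\end{lemma}

\begin{proof}
Let $x^\ell$ be the $<_L$-least word agreeing with $x$ before $\ell$. Put
$W_x=\{\ell:x^\ell(\ell)\ne x(\ell)\}$. If $\ell\in W_x$ and $\ell\prec\ell'$,
then $x^\ell<_Lx^{\ell'}$, so $W_x$ is well-ordered. The four words of a fork
at $\alpha$ have the same $x^\ell$ for every $\ell\preceq\alpha$, which gives
the remaining assertions.
\end{proof}

Call a word $x$ of our box \emph{marked} if $\alpha\in W_x$. Let $\hat x$ be
the restriction of $x$ to $W_x$. On the codes of $x$ with position in $W_x$,
the order $\sqsubseteq$ is defined by finitely many comparisons in well-orders.
An infinite sequence of such codes has a subsequence that is nondecreasing in
all these comparisons. Therefore
\begin{equation}\label{eq:wqo}
 \text{any set of such codes has finitely many $\sqsubseteq$-minimal members.}
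\end{equation}

\begin{lemma}[Uniqueness of prediction]\label{lem:one}
A word dominates at most one marked opposite word.
\end{lemma}

\begin{proof}
Suppose that $z$ dominates two marked words $y,y'$, whose descents end at
stages $m\le m'$. Put $G=G_{yz}$, $i=y(\alpha)$ and $i'=y'(\alpha)$. Let
$u=u_m$, let $n$ be its length, and let $\delta$ be computed from $G$ at stage
$m$. By Lemma~\ref{lem:parallel}, the set
\[
 U=\{c:c\sqsubseteq u\}\subseteq\delta^n,
\]
with its order and positions, is the same for $y$, $z$ and $y'$. Among the
codes of $y$ at stage $m$, let $S$ and $S'$ consist of those $c$ with
$\hat y(\pos(c))=i$ and $\hat y(\pos(c))=i'$, respectively. Among the codes of
$y'$ at stage $m$, let $Y$ consist of those with $\hat y'(\pos(c))=i'$. By
Lemma~\ref{lem:unique}, every member of $U\setminus\{u\}$ has position before
$\alpha$, where $\hat y$ and $\hat y'$ coincide. Thus
\begin{equation}\label{eq:traces}
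 S\cap Y\cap U=\{u\},\qquad S'\cap U=(Y\cap U)\setminus\{u\}.
\end{equation}

\emph{Step 1: no set $T$ named in a small hull of $z$ at stage $m$ satisfies
$T\cap U=Y\cap U$.}
Suppose that $T$ does. Since $z$ dominates $y$, one small hull names $T$ and
sets $\tilde S,\tilde R$ that agree below $\delta$ with $S$ and with the
relation $\sqsubseteq$ of $y$. Let $M$ consist of the $n$-tuples of ordinals
$c\in\tilde S\cap T$ for which no other $c'\in\tilde S\cap T$ satisfies both
$c'\le c$ coordinatewise and $c'\mathrel{\tilde R}c$. Then $M\cap\delta^n$ is
the set of $\sqsubseteq$-minimal members of $S\cap T$. It is finite by
\eqref{eq:wqo} and contains $u$ by \eqref{eq:traces}.
Lemma~\ref{lem:names}(ii) puts all coordinates of $u$ in the small hull. One of
them is $a$ or $b$, a contradiction.

If $m=m'$, then domination of $y'$ supplies such a set $T$. Hence $m<m'$, and
stage $m$ is final for neither $z$ nor $y'$.

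\emph{Step 2: a parameter at stage $m'$.}
Choose $r,\sigma\in G$ such that the small hull $\cl_r(\sigma\cup p)$ of $z$ at
stage $m$ names a set agreeing with $S'$ on $\delta^n$. For a code $h$ of stage
$m'$, let $h^-$ be its decoding to stage $m+1$, and put
\[
 H(h)=\cl_{\Lambda_m(h^-)}\bigl(d_m(h^-)\cup p\bigr).
\]
We claim that $z$ has a code $g\in G$ with
\[
 g\trianglelefteq u_{m'},\qquad \Lambda_m(g^-)\ge r,\qquad d_m(g^-)\ge\sigma.
\]
The code $u_{m'}$ satisfies the last two conditions. For each entry of its
record, impose one more condition. If the entry belongs to $G$, require
equality with it. Otherwise require a value below the least ordinal, or
sentence, of $G$ that exceeds it. These conditions have parameters in $G$, so
some $g\in G$ satisfies them. Its record lies in $G$, and hence
$g\trianglelefteq u_{m'}$.

By \eqref{eq:enlarge}, the hull $H(g)$ is small for $z$ at stage $m$. By
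\eqref{eq:traces} and Step~1, it names a set with trace
$(Y\cap U)\setminus\{u\}$ on $U$, but no set with trace $Y\cap U$. By
Lemma~\ref{lem:parallel}, the tuple $g$ is also a code for $y'$, and both
assertions remain true when $H(g)$ is computed in the descent of $y'$.

\emph{Step 3: defining $u_{m'}$ from the parameter.}
Work in the descent of $y'$. For a code $h$ of stage $m'$, call $w\in Y$
\emph{$h$-new} if no set named in $H(h)$ agrees with $Y$ on
$\{c:c\sqsubseteq w\}$. Let $N(h)$ be the set of $\sqsubseteq$-minimal $h$-new
codes. It is finite by \eqref{eq:wqo}, and Step~2 shows that $u\in N(g)$.

Since $\alpha=\pos(u)$, some function $E$ definable from $F_{y'}$ has
$E(u)=u_{m'}$. Let $Q$ consist of the pairs of codes $(h,c)$ of stage $m'$ with
$c\in E[N(h)]$. Then $Q\in F_{y'}$, its sections are finite, and
$(g,u_{m'})\in Q$.

Let $a',b',\delta'$ be the ordinals at stage $m'$, with $\delta'$ computed from
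$G_{y'z}$. As $z$ dominates $y'$, a small hull of $z$ at this stage names a set
$\tilde Q$ agreeing with $Q$ below $\delta'$. The coordinates of $g$ belong to
$G$ and are at most $b'$, so they are below $a'$. By \eqref{eq:enlarge}, we may
assume that they lie in this small hull. Now $u_{m'}$ belongs to
$\{c:(g,c)\in\tilde Q\}$ and has finitely many max-lex predecessors there.
Lemma~\ref{lem:names}(ii) puts $a'$ or $b'$ in the small hull, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L}]
The balanced box has three marked words in each fork. By
Lemma~\ref{lem:compare}, domination holds in at least one direction for each of
the nine opposite pairs. By Lemma~\ref{lem:one}, the six words account for at
most six of these pairs. So the colouring by types balances no box.
\end{proof}

\part{Forcing and avoidance spectra}

We no longer assume $V=L$.

\section{Forcing the partition relation}

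Fix an infinite cardinal $\kappa$ and put $\mu=\kappa^+$. The indices $a,b$ in
this section range over $\{0,1,2,3\}$.

\begin{lemma}[Dense grids]\label{lem:grid}
Some $\mu$-closed forcing makes $\mu^{<\mu}=\mu$ and the following statement
true. For every $c\colon{}^\mu\mu\times{}^\mu\mu\to\kappa$ there are
$s,t\in{}^{<\mu}\mu$ and $\varepsilon<\kappa$ such that any sequences
$s_a\supseteq s$ and $t_b\supseteq t$ in ${}^{<\mu}\mu$ have extensions
$f_a,g_b\in{}^\mu\mu$ with $c(f_a,g_b)=\varepsilon$ for all $a,b$.
\end{lemma}

\begin{proof}
Let $\lambda=\beth_4(\mu)^+$. Force with partial functions of size less than
$\mu$ from $\lambda$ to ${}^{<\mu}\mu$, adding functions $\dot g_i\in{}^\mu\mu$.
No shorter sequences are added, and each occurs as a segment of $\dot g_0$.
Hence $\mu^{<\mu}=\mu$ in the extension.

Fix a name $\dot c$ and a condition $p_0$. For $i<j<\lambda$, choose
$p(i,j)\le p_0$ deciding $\dot c(\dot g_i,\dot g_j)$, with $i,j$ in its domain.
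Let $F_\zeta(i,j)$ be the $\zeta$th member of that domain. Colour an increasing
quadruple by its six decided values and by the isomorphism type of its four
ordinals and six conditions under increasing bijections of coordinates. There
are at most $2^\mu$ colours. By (E1), there is a homogeneous set $H$ of order
type $\mu^+$.

All $p(i,j)$ with $i,j\in H$ decide the same value $\varepsilon$. They carry
the same sequence at their $\zeta$th coordinates, a fixed sequence $s$ at $i$,
and a fixed sequence $t$ at $j$. Whether
\begin{equation}\label{eq:overlap}
 F_\zeta(i,j)=F_{\zeta'}(i',j')
\end{equation}
holds depends only on $\zeta,\zeta'$ and the order pattern of $i,j,i',j'$. Let
$H_0$ and $H_1$ consist of the members of $H$ in positions $\omega\xi+1$ and
$\mu+\omega\xi+1$, respectively, for $\xi<\mu$.

Suppose that \eqref{eq:overlap} holds for two pairs in $H_0\times H_1$. Let
$i''$ be $i'$, its successor in $H$, or its predecessor in $H$, according as
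$i=i'$, $i<i'$ or $i>i'$. Define $j''$ likewise. Both given pairs stand in the
same pattern to $(i'',j'')$ as the first does to the second. Hence
\[
 F_\zeta(i',j')=F_{\zeta'}(i'',j'')=F_\zeta(i,j)=F_{\zeta'}(i',j'),
\]
so $\zeta=\zeta'$. Thus the conditions indexed by $H_0\times H_1$ agree on
their common coordinates. If moreover $i\ne i'$ and $j\ne j'$, then any two
pairs in $H_0\times H_1$ stand in this pattern to a common third pair from $H$.
In that case $F_\zeta$ is constant on $H_0\times H_1$.

It follows that a coordinate either occurs in all these conditions, or occurs
only within one row or one column. Let $p^*\le p_0$ be their common
restriction to the coordinates of the first kind. Given $q\le p^*$ and
sequences $s_a,t_b$, choose distinct $i_a\in H_0$ and $j_b\in H_1$ so that no
$p(i_a,j_b)$ has a coordinate of the second kind in $\dom q$. This excludes
fewer than $\mu$ rows and columns. Combine $q$ with the sixteen conditions,
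and extend coordinates $i_a,j_b$ to $s_a,t_b$. By density, $p^*$ forces that
$s,t,\varepsilon$ are as required.
\end{proof}

\begin{lemma}[Colourings of nodes]\label{lem:nodes}
Assume the conclusion of Lemma~\ref{lem:grid}, and put $\nu=\mu^+$. Let $c$
colour the pairs of sequences of equal length in $4^{<\nu}$ with $\kappa$
colours. Then there are $\xi<\eta<\nu$, sequences $s,t\in4^\xi$, and extensions
$s_a\supseteq s\cat a$ and $t_b\supseteq t\cat b$ in $4^\eta$ such that
$c(s_a,t_b)=c(s,t)$ for all $a,b$.
\end{lemma}

\begin{proof}
Take an elementary submodel $N$ of a sufficiently large $H(\theta)$, of size
$\mu$, with $\mu\cup\{c\}\subseteq N$ and ${}^{<\mu}N\subseteq N$. Then
$\eta=N\cap\nu$ is an ordinal of cofinality $\mu$. Fix a cofinal sequence
$(\eta_i)_{i<\mu}$, and enumerate $T=N\cap4^{<\nu}$ as $(w_\zeta)_{\zeta<\mu}$.

Define $h\colon{}^{<\mu}\mu\to T$ recursively, with $h(\varnothing)=\varnothing$
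and unions at limits. If $\sigma$ has length $i$, let $h(\sigma\cat\zeta)$ be
$w_\zeta$ when $w_\zeta\supseteq h(\sigma)$, and $h(\sigma)$ otherwise, padded
with zeros to length at least $\eta_i$. This induces a map
${}^\mu\mu\to4^\eta$.

Apply Lemma~\ref{lem:grid} to the induced colouring, obtaining
$\sigma,\sigma',\varepsilon$. Any four members of $T$ above $h(\sigma)$ and any
four above $h(\sigma')$ extend to length $\eta$ with all sixteen pairs of
colour $\varepsilon$. In particular some pair above $(h(\sigma),h(\sigma'))$
has colour $\varepsilon$. By elementarity there is such a pair $(s,t)\in N$.
Now extend the sequences $s\cat a$ and $t\cat b$.
\end{proof}

The colour of a cell may depend on the whole of its two words. A second
forcing reduces this situation to Lemma~\ref{lem:nodes}.

\begin{proof}[Proof of Theorem~\ref{thm:force}]
Work in the extension given by Lemma~\ref{lem:grid}. Put $\rho=(2^\nu)^+$,
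$\theta=2^\rho$ and $\lambda=\beth_2(\theta^+)^+$. We show that the forcing in
(E2), which adds words $\dot g_i\in4^\rho$ for $i<\lambda$, forces
$\Bal(\rho,\kappa)$.

Fix a name $\dot c$ for a colouring and a condition $p_0$. For $i<j$ and
$\alpha<\rho$, choose a maximal antichain below $p_0$ deciding
$\dot c(\alpha,\dot g_i,\dot g_j)$. Let $W(i,j)$ be the union of the domains of
all these conditions, as $\alpha$ varies. Then $|W(i,j)|\le\theta$. If a
condition below $p_0$ decides one of these values, so does its restriction to
$W(i,j)$.

Colour an increasing triple by recording which of its members lie in $W$ of
the other two. By (E1) there is a homogeneous set of size $\theta^{++}$. No
such membership holds on it, since otherwise some $W(i,j)$ would have more
than $\theta$ members. We can therefore choose
\[
 i_0<\dots<i_3<j_0<\dots<j_3
\]
outside $\dom p_0$ so that each $W(i_a,j_b)$ omits the other six indices.

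For $\xi<\nu$ we construct increasing ordinals $\alpha_\xi<\rho$, decreasing
conditions $r_\xi\le p_0$ whose domains omit the eight indices, and maps
$h,h'\colon4^\xi\to4^{\alpha_\xi}$ that preserve extension. We require that
$h(s\cat a)\supseteq h(s)\cat a$, and likewise for $h'$. We also require, for
all $s,t\in4^{\xi+1}$ and all $a,b$, that
\begin{equation}\label{eq:decide}
 r_{\xi+1}\cup\{(i_a,h(s)),(j_b,h'(t))\}
 \quad\text{decides}\quad \dot c(\alpha_\xi,\dot g_{i_a},\dot g_{j_b}).
\end{equation}
Start with $r_0=p_0$ and $\alpha_0=0$, and take unions at limits. At a
successor, begin with the prescribed one-letter extensions and treat the
requirements \eqref{eq:decide} in turn. For each one, extend the current
condition to decide the value, delete the other six indices, and update $r$,
$h(s)$ and $h'(t)$. There are at most $2^\nu<\rho$ requirements, so closure
allows us to meet them all. Finally pad the sequences to a common length
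$\alpha_{\xi+1}$.

Colour a pair $s,t\in4^\xi$ by the $4\times4$ matrix whose $(a,b)$ entry is the
value decided in \eqref{eq:decide} for $s\cat a$, $t\cat b$ and the indices
$i_a,j_b$. Apply Lemma~\ref{lem:nodes}, obtaining $\xi,\eta,s,t,s_a,t_b$. Extend
$r_{\eta+1}$ by placing $h(s_a\cat a)$ at $i_a$ and $h'(t_b\cat b)$ at $j_b$.
This condition forces $(\dot g_{i_a})$ and $(\dot g_{j_b})$ to be forks at
$\alpha_\xi$. The colour of $(\dot g_{i_a},\dot g_{j_b})$ at $\alpha_\xi$ is
the $(a,b)$ entry for $(s,t)$, and its colour at $\alpha_\eta$ is the $(a,b)$
entry for $(s_a,t_b)$. These entries are equal, so the box is balanced.
\end{proof}

The encoding by triples needs the relation at many scales.

\begin{proposition}[Many scales]\label{prop:scales}
Let $\theta=\beth_{16}(\kappa)^+$. In some $\theta^+$-closed forcing extension
there are ordinals $I_\xi$, for $\xi<\theta$, such that
\begin{equation}\label{eq:scales}
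 \Bal(I_\xi,2^{\sigma_\xi})\text{ holds},\qquad\text{where }
 \sigma_\xi=\theta+\sum_{\eta<\xi}2^{|I_\eta|}.
\end{equation}
\end{proposition}

\begin{proof}
Iterate with full support. At stage $\xi$, compute $\sigma_\xi$ and apply
Theorem~\ref{thm:force} with $2^{\sigma_\xi}$ colours. By (E3), the forcing from
stage $\xi$ onwards is $(2^{\sigma_\xi})^+$-closed, so it changes neither
$\sigma_\xi$ nor $2^{\sigma_\xi}$. The forcing after stage $\xi$ is
$(2^{|I_\xi|})^+$-closed, so it adds no words over $I_\xi$ and no colourings of
its cells.
\end{proof}

\section{The triple systems}

\begin{definition}
For a linear order $I$, the vertices of $T(I)$ are the sequences
$W=(W_1,\dots,W_{16})$ of boxes over $I$. Three distinct vertices form an edge
if they can be listed as $W,W',W''$ so that
\[
 W'_k=W_{k+1}\quad(1\le k<16),\qquad
 A_k(W''_k)=B_k(W_k)\quad(1\le k\le16).
\]
Let $\Fam$ be the family of finite triple systems that embed in no $T(n)$ with
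$n$ finite.
\end{definition}

\begin{lemma}[Finite subsystems]\label{lem:finite}
The family $\Fam$ is decidable. A triple system is $\Fam$-free if and only if
it embeds in $T(I)$ for some linear order $I$.
\end{lemma}

\begin{proof}
Any $m$ vertices of $T(I)$ involve at most $32m$ positions and $128m$ words.
Let $J$ contain these positions and, for every two of the words, a position at
which they differ. Restricting words to $J$ embeds the subsystem in $T(J)$.
Since $|J|\le32m+(128m)^2$, this proves decidability. It also proves that
$T(I)$ is $\Fam$-free.

Conversely, by compactness an $\Fam$-free system embeds in an ultraproduct of
systems $T(n)$. Let $I$ be the corresponding ultraproduct of finite orders.
Evaluation identifies the ultraproduct of the sets $4^n$ with a set of words
over $I$. This preserves forks and the equations defining edges, and so gives
an embedding in $T(I)$.
\end{proof}

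\begin{lemma}[Upper bound]\label{lem:upper}
If $\kappa$ is infinite and $\Bal(I,\kappa)$ fails, then $\chi(T(I))\le\kappa$.
\end{lemma}

\begin{proof}
Let $c$ balance no box. Let $k(K)$ be the least $k$ with
$c(A_k(K))\ne c(B_k(K))$. Colour $W$ by the sequence of pairs
$(k(W_j),c(A_j(W_j)))$, for $1\le j\le16$. Suppose that an edge $W,W',W''$ is
monochromatic. Comparing $W$ with $W'$ shows that all $k(W_j)$ have one value
$k$. Comparing $W$ with $W''$ gives
\[
 c(A_k(W_k))=c(A_k(W''_k))=c(B_k(W_k)),
\]
contrary to $k(W_k)=k$.
\end{proof}

\begin{lemma}[Lower bound]\label{lem:lower}
Let $\theta=\beth_{16}(\kappa)^+$, assume \eqref{eq:scales}, and let $I$ be the
ordered sum of the $I_\xi$. Then $\chi(T(I))>\kappa$.
\end{lemma}

\begin{proof}
Extend words over $I_\xi$ by zeros. The cells and boxes over $I_\xi$ then form
sets $X_\xi$ and $\mathcal K_\xi$ of cells and boxes over $I$. Call a subset of
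$\mathcal K_\xi$ \emph{null} if some colouring of $X_\xi$ with $2^{\sigma_\xi}$
colours balances none of its members. Product colourings show that a union of
$\theta$ null sets is null. By \eqref{eq:scales}, the set $\mathcal K_\xi$ is
not null.

A nonempty finite sequence of boxes is \emph{ascending} if its terms lie in
sets $\mathcal K_\xi$ with strictly increasing indices. A family $\mathcal G$
of ascending sequences is \emph{full} if
\[
 \{K\in\mathcal K_\xi:K\cat\vec K\notin\mathcal G\}\text{ is null}
\]
whenever $\vec K$ is empty or is ascending with all indices above $\xi$.

\emph{Claim.} Let $1\le m\le16$, let $\mathcal G$ be full, and let $f$ colour
the ascending $m$-sequences with $\beth_{16-m}(\kappa)$ colours. There is an
ascending sequence $(K_0,\dots,K_m)$, all of whose nonempty intervals belong to
$\mathcal G$, such that
\[
 f(K_0,\dots,K_{m-1})=f(K_1,\dots,K_m).
\]

For $m=1$, each $\mathcal K_\xi$ has a non-null colour class. Two indices
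$\xi<\eta$ give the same colour. Using fullness, choose first
$K_1\in\mathcal K_\eta$ and then $K_0\in\mathcal K_\xi$ in these classes.

For $m>1$ and an ascending $(m-1)$-sequence $\vec K$, let $f'(\vec K)$ be the
set of colours $\varepsilon$ such that
$\{K\in\mathcal K_\xi:f(K\cat\vec K)=\varepsilon\}$ is non-null for some $\xi$
below the indices of $\vec K$. Delete from $\mathcal G$ the $m$-sequences
$K\cat\vec K$ whose colour is not in $f'(\vec K)$. The family remains full.
The induction hypothesis gives $(K_1,\dots,K_m)$, with all nonempty intervals
in the reduced family, such that
\[
 f(K_1,\dots,K_m)\in f'(K_2,\dots,K_m)=f'(K_1,\dots,K_{m-1}).
\]
So a non-null set of boxes $K_0$, in some earlier $\mathcal K_\xi$, gives the
required equality. All but a null set of them also put every initial segment
of $(K_0,\dots,K_m)$ in $\mathcal G$. This proves the claim.

Now let $f$ colour the vertices of $T(I)$ with $\kappa$ colours. For cells
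$x_1,\dots,x_{16}$, put
\[
 d(x_1,\dots,x_{16})=\{f(W):A_k(W_k)=x_k\text{ for all }k\}.
\]
Index an ascending sequence of length at most $16$ as $(K_k,\dots,K_{16})$,
and abbreviate $A_j(K_j),B_j(K_j)$ to $A_j,B_j$. Call the sequence
\emph{neutral} if
\begin{equation}\label{eq:neutral}
 d(\vec x,A_k,B_{k+1},\dots,B_{16})=d(\vec x,B_k,B_{k+1},\dots,B_{16})
\end{equation}
for all $\vec x\in(\bigcup_{\eta<\xi}X_\eta)^{k-1}$, where
$K_k\in\mathcal K_\xi$. Declare all longer ascending sequences neutral.

The neutral sequences form a full family. Indeed, fix $\xi$ and the later
boxes. Colour $w\in X_\xi$ by the function
$\vec x\mapsto d(\vec x,w,B_{k+1},\dots,B_{16})$. This uses at most
$2^{\sigma_\xi}$ colours, and every balanced $K_k$ satisfies
\eqref{eq:neutral}.

By the claim, there are vertices $W=(K_1,\dots,K_{16})$ and
$W'=(K_2,\dots,K_{17})$ of equal colour such that every final segment of $W$ is
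neutral. Apply \eqref{eq:neutral} for $k=16,\dots,1$, with
$\vec x=(A_1,\dots,A_{k-1})$. We obtain
\[
 f(W)\in d(A_1,\dots,A_{16})=d(B_1,\dots,B_{16}).
\]
Hence some vertex $W''$ of colour $f(W)$ has $A_k(W''_k)=B_k(K_k)$ for all $k$.
The first boxes of $W$ and $W''$ fork at the two distinct positions of $K_1$,
and the first box of $W'$ forks in a later summand of $I$. The three vertices
are therefore distinct and form a monochromatic edge.
\end{proof}

\section{Bounded spectra and Taylor's problem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Decidability is part of Lemma~\ref{lem:finite}. If $V=L$, then
$\chi(T(I))\le\aleph_1$ for every $I$, by Theorem~\ref{thm:L} and
Lemma~\ref{lem:upper}. Lemma~\ref{lem:finite} gives (i). For (ii), use the
forcing of Proposition~\ref{prop:scales}. Its closure preserves
$\theta=\beth_{16}(\kappa)^+$, so Lemma~\ref{lem:lower} applies in the
extension.
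\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:taylor}]
We use the observation of \cite[Lemma~9]{KS05}. In an extension by an infinite
forcing $P$, a triple system $H$ on an ordinal is the union of at most $|P|$
subsystems from the ground model. One takes, for each condition in the generic
filter, the triples that it forces to be edges.

Let $P\in L$ be the forcing of Theorem~\ref{thm:main}(ii). In the extension
there is an $\Fam$-free system $H_0$ with $\chi(H_0)>\kappa$. Let $H$ be any
$\Fam$-free system there. Its ground-model subsystems are $\Fam$-free in $L$,
so each has a proper colouring with $\aleph_1$ colours. The product colouring
gives
\[
 \chi(H)\le\aleph_1^{|P|}=2^{|P|}.
\]
Thus $\Spec(\Fam)$ is bounded. Every system whose finite subsystems occur in
$H_0$ is $\Fam$-free, and hence $\tau_3>\kappa$. If $\kappa$ is the
$\beth_{\omega_1}$ of $L$, then by closure it is still $\beth_{\omega_1}$ in
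the extension.

For the other consistency statement we follow \cite[Theorem~4]{KS05}. In any
ground model, take an infinite $\lambda\ge\tau_3$ and collapse it to $\omega$
with finite conditions. In the extension, a system $H$ with
$\chi(H)>2^{\aleph_0}$ is a countable union of ground-model subsystems. One of
these is uncountably chromatic, so its chromatic number in the ground model
exceeds $\lambda$. The ground model therefore has systems of arbitrarily large
chromatic number whose finite subsystems occur in $H$. Their chromatic numbers
remain unbounded in the extension. Indeed, a proper colouring with $\sigma$
colours there yields one with $\lambda\cdot\sigma$ colours in the ground model:
record for each vertex a condition deciding its colour, and the colour decided.
Hence $\tau_3\le(2^{\aleph_0})^+$ in the extension.
\end{proof}

\section{Concluding perspective}

Whether one finite triple system can be avoided at large chromatic number is
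decided by its finite structure \cite{Li}. For a decidable family the answer
can depend on the universe of sets, at every scale. Two cases are not settled
here. The family $\Fam$ is infinite, and we do not know whether a finite family
can have a nonempty bounded spectrum. Also, Lemma~\ref{lem:upper} uses both
equalities of colours supplied by a monochromatic triple, whereas a graph edge
supplies only one. We do not know whether $\tau_2>(2^{\aleph_0})^+$ is
consistent.

\end{document}
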